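# The Kapila five-equation model as the limit of two finely mixed compressible Navier–Stokes fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the five-equation model of Kapila et al., which has one velocity, one pressure and two temperatures, from the compressible Navier–Stokes equations for two immiscible fluids in dimensions $d\le3$. The fluids have different viscosities and equations of state. They are heated by friction and do not conduct heat. The geometry of the phases is arbitrary. We prove an explicit error estimate, in terms of the mixing scale and the viscosity, on any time interval on which the Kapila solution is classical. It applies to classical solutions and to a class of dissipative solutions, which we construct globally in time. We also show that the limit stops being universal at shocks: the averaged one-dimensional system has viscous profiles of every strength, and their jump relations depend on the ratio of the viscosities.

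## 1. Introduction

The five-equation model [K, MG] is a standard model of compressible two-phase flow. It is usually obtained in two formal steps. One averages the sharp-interface equations to get a system of Baer–Nunziato type, and then sends the relaxation times to zero. The known rigorous results treat the steps separately.

**Averaging in one dimension.** After Serre's work on density oscillations [Ser], barotropic mixtures were treated in [BH19, BBL] and heat-conducting mixtures in [G]. Bresch, Burtea, Gonin-Joubert and Lagoutière [BBGL] derived a viscous six-equation, two-temperature system for ideal gases without conductivity. They obtained its inviscid limit formally, and raised the question of viscous shocks.

**Averaging in several dimensions.** Following [H, BHu, BH15], the strongest result is due to Burtea and Zatorska [BZ]. They derive a viscous one-velocity Baer–Nunziato system from global weak solutions in three dimensions. Their fluids are barotropic and share the same fixed viscosity.

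**Relaxation.** Pressure relaxation has been justified for regular solutions of barotropic averaged systems, near equilibrium with damping [BCT, CST] and in one dimension [BCG1]. The paper [BCG2] relaxes both pressure and temperature and reaches a one-temperature model. All these works start from an averaged system.

To my knowledge, the two-temperature Kapila model has not been derived rigorously from sharp-interface equations in any dimension. Nor has a multidimensional averaging result of this kind allowed unequal viscosities or viscous heating. Theorem 1 does both.

At fixed viscosity and $d\ge2$, the effective viscosity and the sharing of frictional heat are expected to depend on the shape of the phases. We avoid computing them by comparing the sharp-interface flow directly with the inviscid mixture.

The comparison uses the relative energy method [Daf], with a bounded entropy as in [BF]. Two error terms are linear in the difference of the solutions, so Gronwall's lemma cannot absorb them. One describes slip between the phases. We control it by showing that the mixture stays mixed, using the logarithmic estimate of Crippa–De Lellis [CDL] and Seis [Se]. The other comes from the unequal compressibilities. We control it with a short-range version of Lions' effective-flux test function [L], for which only the size of the viscous stress matters. Transported labels and convexified two-fluid energies also appear in [VZ], in the study of equilibria.

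## 2. Setting and results

We work on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ with $d\in\{1,2,3\}$. We write $\|\cdot\|_s$ for the $L^s(\mathbb T^d)$ norm, $Du$ for the symmetric gradient, and
$$\|w\|_*=\sup\Big\{\int w\psi:\ \|\psi\|_{W^{1,\infty}}\le1\Big\}.$$

### The fluids

A state of fluid $k\in\{1,2\}$ is a pair $(\varrho,z)$, where $\varrho$ is the density and $z/\varrho$ is an increasing function of the specific entropy. The internal energy per unit volume is a nonnegative convex function $e_k\in C^1([0,\infty)^2)\cap C^\infty((0,\infty)^2)$. The pressure and the bulk modulus are
$$p_k=\varrho\,\partial_\varrho e_k+z\,\partial_ze_k-e_k,\qquad K_k=\varrho\,\partial_\varrho p_k+z\,\partial_zp_k .$$
We assume that $\partial_ze_k>0$ and $K_k>0$ on $(0,\infty)^2$, and that for some $\gamma,\gamma_*>1$,
$$z^{\gamma_*}+|p_k|+(\partial_ze_k)^{\gamma/(\gamma-1)}\le C_e(1+e_k).\tag{2.1}$$
Ideal gases correspond to $e_k=z^{\gamma_k}/(\gamma_k-1)$ and $p_k=z^{\gamma_k}$, with $\gamma=\max\gamma_k$. Adding a positive constant to $e_k$ gives a stiffened gas.

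Fix an exponent $\Gamma$ with
$$\Gamma\ge2\gamma,\qquad \theta:=\frac d2\Big(\frac1\gamma+\frac2d-1-\frac1\Gamma\Big)>0.\tag{2.2}$$
This is always possible if $d\le2$, and it requires $\gamma<3$ if $d=3$. For $\gamma\le5/3$ one can take $\Gamma=4$.

The viscous stress of fluid $k$ is $\eta S_kDu$, where $0<\eta\le1$ and $S_k$ is a linear map on symmetric matrices with $S_kA:A\ge c|A|^2$. This allows arbitrary positive shear and bulk viscosities. Put
$$Q_k(\varrho,z,A)=\frac{S_kA:A}{\partial_ze_k(\varrho,z)},$$
with $0/0=0$ and $s/0=\infty$ for $s>0$. This function is lower semicontinuous.

Let $\chi$ be the indicator of fluid 1. The sharp-interface system is
$$\begin{gathered}\partial_t\chi+u\cdot\nabla\chi=0,\qquad \partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tz+\operatorname{div}(zu)=\eta Q,\\ \partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla p=\eta\operatorname{div}(S\,Du),\end{gathered}\tag{2.3}$$
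where $p,S,Q$ are those of the fluid present at $(t,x)$. The equation for $z$ is the internal energy balance $\partial_te+\operatorname{div}(eu)+p\operatorname{div}u=\eta\,S\,Du:Du$. For ideal gases and $d=1$, this is the system of [BBGL].

The initial data are measurable and satisfy, for a fixed $L$,
$$\chi^0\in\{0,1\},\qquad L^{-1}\le\rho^0,z^0\le L,\qquad\|u^0\|_2\le L.\tag{2.4}$$
We set $\chi_1^0=\chi^0$ and $\chi_2^0=1-\chi^0$.

### Solutions

We use a measure-valued class in the spirit of [BFN, CPZ]. Let $\nu_{t,x}$ be a measurable family of probability measures in the variables
$$(k,\varrho,z,A)\in\{1,2\}\times[0,\infty)^2\times\mathrm{Sym}_d.$$
We write $\langle\cdot\rangle$ for integration against $\nu_{t,x}$, and $\langle\cdot\rangle_k$ for the part of the integral coming from phase $k$. Thus $\langle p\rangle$ is the average of $p_k(\varrho,z)$ and $\langle S\rangle$ is the average of $S_kA$. Put
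$$\chi_k=\langle1\rangle_k,\qquad\rho_k=\langle\varrho\rangle_k,\qquad\rho=\rho_1+\rho_2.$$

**Definition.** A *dissipative solution* on $(0,T)$ consists of $\nu$, a velocity $u\in L^2(0,T;W^{1,1})$, and measurable families of measures $\mathfrak e_t\ge0$ and $\mathfrak p_t$ on $\mathbb T^d$. We require $\langle A\rangle=Du$, $\rho\in L^\infty(0,T;L^\Gamma)$, $|\mathfrak p_t|\le C_e\mathfrak e_t$, and the following.

* **(D1)** $\partial_t\chi_k+\operatorname{div}(\chi_ku)=\langle\operatorname{tr}A\rangle_k$ and $\partial_t\rho_k+\operatorname{div}(\rho_ku)=0$.
* **(D2)** $\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla(\langle p\rangle+\mathfrak p)=\eta\operatorname{div}\langle S\rangle$.
* **(D3)** For a.e. $t$, the energy $\int(\frac12\rho|u|^2+\langle e\rangle)+\mathfrak e_t(\mathbb T^d)$ is at most the energy of the data.
* **(D4)** For every bounded nondecreasing $B\in C^1([0,\infty))$,
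$$\partial_t\langle\varrho B(z/\varrho)\rangle_k+\operatorname{div}\big(\langle\varrho B(z/\varrho)\rangle_k\,u\big)\ge\eta\langle B'(z/\varrho)Q\rangle_k,$$
where the integrands are set to $0$ at $\varrho=0$. Moreover, for a.e. $t$,
$$\int\langle z\rangle(t)-\int z^0\ \ge\ \mathcal D(t):=\eta\int_0^t\!\!\int\langle Q\rangle .$$

The balance laws are tested against $C^1$ functions on $[0,t]\times\mathbb T^d$ for a.e. $t$, and include the initial data.

Classical two-phase solutions with positive $\rho$ and $z$ are dissipative solutions, and so are the one-dimensional solutions of [BBGL]. For these, $\nu_{t,x}$ is a Dirac mass and $\mathfrak e=\mathfrak p=0$.

### The Kapila model

The unknowns are volume fractions $\alpha_1=\alpha\in[0,1]$ and $\alpha_2=1-\alpha$, phase states $R_k,Z_k>0$, a velocity $U$ and a pressure $P$. With $R=\alpha_1R_1+\alpha_2R_2$ and $D_t=\partial_t+U\cdot\nabla$, the equations are
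$$\begin{gathered}\partial_t(\alpha_kR_k)+\operatorname{div}(\alpha_kR_kU)=0,\qquad D_t(Z_k/R_k)=0,\qquad RD_tU+\nabla P=0,\\ p_1(R_1,Z_1)=p_2(R_2,Z_2)=P.\end{gathered}\tag{2.5}$$
From now on $K_k$ means $K_k(R_k,Z_k)$, and $Y=\alpha_1R_1/R$ is the mass fraction. From (2.5),
$$D_tY=0,\qquad\frac{D_tR_k}{R_k}=\frac{D_tZ_k}{Z_k}=\frac{D_tP}{K_k},\qquad\operatorname{div}U=-\Big(\frac{\alpha_1}{K_1}+\frac{\alpha_2}{K_2}\Big)D_tP.\tag{2.6}$$
This gives the familiar nonconservative equation
$$D_t\alpha=\frac{\alpha_1\alpha_2(K_2-K_1)}{\alpha_1K_2+\alpha_2K_1}\operatorname{div}U.$$
The system is symmetric hyperbolic in $(P,U,Y,Z_k/R_k)$, so smooth data have local smooth solutions.

### Results

**Theorem 1.** Let (2.5) have a $C^2$ solution on $[0,T]\times\mathbb T^d$. Consider any dissipative solution whose data satisfy (2.4) and
$$\|\chi^0-\alpha(0)\|_*\le\varepsilon,\qquad 0<\varepsilon\le\tfrac12 .$$
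Set $M=1+\|\rho\|_{L^\infty(0,T;L^\Gamma)}$, $\kappa=\theta/(d+\theta)$, and
$$\delta^2=\|u^0-U(0)\|_2^2+\sum_k\int\chi_k^0\big(|\rho^0-R_k(0)|^2+|z^0-Z_k(0)|^2\big),$$
$$\Delta=\delta^2+\eta+\frac{M^2}{\eta\,|\log\varepsilon|^{\kappa}}.$$
Then, with $m(s)=\min(s,s^2)$, for a.e. $t\in(0,T)$,
$$\int\rho|u-U|^2+\sum_k\int\Big\langle m\big(|\varrho-R_k|+|z-Z_k|+|p-P|\big)\Big\rangle_k+\mathfrak e_t(\mathbb T^d)\le C\Delta.\tag{2.7}$$

Moreover, let $\Phi_k(\varrho,z)$ be continuous, $C^1$ on $(0,\infty)^2$, and bounded in modulus by a multiple of $1+\varrho+e_k$. Then for a.e. $t$ and all Lipschitz $\psi$,
$$\Big|\int\Big(\langle\Phi\rangle-\sum_k\alpha_k\Phi_k(R_k,Z_k)\Big)\psi\Big|\le C_\Phi\Big(\Delta^{1/2}\|\psi\|_\infty+\frac{M\,\|\psi\|_{W^{1,\infty}}}{\eta^{1/2}|\log\varepsilon|}\Big).\tag{2.8}$$

The constants depend only on $d,T,L,\Gamma$, the fluids, the Kapila solution and, in (2.8), on $\Phi$. They are independent of $\varepsilon,\eta,M$ and of the geometry of the phases.

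For example, the mixing hypothesis holds with $\varepsilon=C/n$ if $\chi^0$ and $\alpha(0)$ have the same mean on each cube of a grid of mesh $1/n$. No periodicity or interface regularity is needed. The Kapila solution may be large and may contain pure-phase regions.

**Theorem 2.** Assume in addition that
$$e_k(\varrho,z)\ge c\varrho^\Gamma-C\quad\text{for some }c>0.\tag{2.9}$$
Then for all data (2.4), all $\eta$ and all $T$, a dissipative solution exists. Every dissipative solution satisfies $M\le C$, uniformly in $\eta$ and $\chi^0$.

Condition (2.9) only concerns very high densities. One can add to an ideal or stiffened gas law a smooth convex function of $\varrho$ that vanishes on the range of $R_1,R_2$ and grows like $\varrho^\Gamma$. This does not change the Kapila solution.

**Corollary 3.**

(a) Under (2.9), all dissipative solutions converge to the Kapila solution, in the sense of (2.7)–(2.8), when $\delta\to0$, $\eta\to0$ and $\eta|\log\varepsilon|^\kappa\to\infty$. If $\delta^2\le\eta$ and $\varepsilon\le\exp(-\eta^{-2/\kappa})$, then $\Delta\le C\eta$.

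(b) Fix $\eta$ and let $\varepsilon,\delta\to0$ with $M$ bounded. For a.e. $t$, every weak-$*$ limit of $(\chi_k,\rho_k,\langle p\rangle_k,\rho u)$ lies within $C\sqrt\eta$ of $(\alpha_k,\alpha_kR_k,\alpha_kP,RU)$ in total variation.

(c) Let $d=1$ and take any two ideal gases, with viscosities $\eta\mu_1$ and $\eta\mu_2$. The solutions of the six-equation system constructed in [BBGL] from the initial data of the Kapila solution converge to it at rate $\sqrt\eta$. The convergence is in $L^\infty(0,T;L^1)$, for the quantities listed in (b).

Part (c) proves the relaxation limit obtained formally in [BBGL]. Theorem 4 in Section 9 treats shocks.

**Scope.** The data must be close to velocity and pressure equilibrium, though the two temperatures are arbitrary. For exact ideal gases with $d\ge2$, the bound on $M$ is a hypothesis. The solutions of Theorem 2 are not shown to be Dirac masses. I do not know whether the logarithmic scale separation is necessary; see the remark in Section 7.

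## 3. A priori bounds

Put
$$q=\frac{2\gamma}{2\gamma-1},\qquad r=\frac{2\Gamma}{\Gamma-1}.$$
Then $1<q<2<r$, the dual exponent $q'=2\gamma$ is at most $\Gamma$, and $\theta=1-d(1/q-1/r)\in(0,1)$.

By (D3) and (2.1), $\int\langle z\rangle\le C$. Hence $\mathcal D(T)\le C$ by (D4). We have $|A|\le CQ^{1/2}(\partial_ze)^{1/2}$ wherever $Q$ is finite, and $\frac1q=\frac12+\frac{\gamma-1}{2\gamma}$. The inequalities of Korn and Hölder, with (2.1), give
$$\|\nabla u\|_q^2+\|\langle S\rangle\|_q^2\le C\Big(\int\langle|A|^q\rangle\Big)^{2/q}\le C\int\langle Q\rangle.\tag{3.1}$$
The spatial mean $\bar u$ satisfies $|\bar u|\int\rho\le\int\rho|u|+\|\rho\|_{q'}\|u-\bar u\|_q$. Therefore
$$\|\nabla u\|_{L^2L^q}\le C\eta^{-1/2},\qquad\|u\|_{L^2W^{1,q}}\le CM\eta^{-1/2},\qquad\|\rho u\|_{L^\infty L^{r'}}\le CM^{1/2}.\tag{3.2}$$
The last bound follows from $\rho u=\sqrt\rho\cdot\sqrt\rho\,u$. Also by (3.1),
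$$\eta\Big|\int_0^t\!\!\int\langle S\rangle:\nabla\varphi\Big|\le C\sqrt{\eta\mathcal D(t)}\;\|\nabla\varphi\|_{L^\infty L^{q'}}.\tag{3.3}$$

We use the renormalization theorem of DiPerna and Lions [DL]. If $n\in L^\infty L^{q'}$ solves the continuity equation with $u\in L^1W^{1,q}$, and $\beta\in C^1(\mathbb R)$ has bounded derivative, then
$$\partial_t\beta(n)+\operatorname{div}(\beta(n)u)=(\beta(n)-n\beta'(n))\operatorname{div}u,\tag{3.4}$$
with initial value $\beta(n(0))$.

Take $n=\rho_1-\rho_2$ and $\beta(n)=\sqrt{n^2+s^2}$, and let $s\to0$. Then $\int|\rho_1-\rho_2|$ is conserved. It equals $\int\rho$ initially, hence at later times. So the masses stay segregated:
$$\rho_1\rho_2=0\quad\text{a.e.}\tag{3.5}$$

## 4. The relative energy

Let
$$b(\varrho,z)=\frac{\varrho z}{\varrho+z}=\varrho B(z/\varrho),\qquad B(\sigma)=\frac{\sigma}{1+\sigma},\qquad B_k=B(Z_k/R_k).$$
Let $c_0=\frac12\min_{k,t,x}\partial_ze_k(R_k,Z_k)>0$. Define
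$$W_k(t,x;\varrho,z)=e_k(\varrho,z)+P-G_k\varrho-\Theta_k\,b(\varrho,z)-c_0z,$$
where $G_k(t,x)$ and $\Theta_k(t,x)$ are chosen so that $\nabla_{\varrho,z}W_k=0$ at $(R_k,Z_k)$. The choice of $c_0$ gives $\Theta_k>0$. Since $b$ is homogeneous of degree one, the definition of $p_k$ gives $W_k(R_k,Z_k)=0$.

The function $W_k$ is convex, and its Hessian is positive definite on $(0,\infty)^2$. Indeed, $-\nabla^2b$ is nonnegative with kernel spanned by $(\varrho,z)$, and on this vector the quadratic form $\nabla^2e_k$ equals the bulk modulus.

Let $\mathsf d=|(\varrho,z)-(R_k,Z_k)|$ and $r_0=\frac14\min_{k,t,x}\min(R_k,Z_k)$. Uniformly in $(t,x)$,
$$W_k\asymp\mathsf d^2\ \ \text{if }\mathsf d\le r_0,\qquad W_k\asymp1+\varrho+z+e_k\ \ \text{if }\mathsf d\ge r_0.\tag{4.1}$$
For the second lower bound, convexity gives $W_k\ge c\,\mathsf d$, and the definition gives $e_k\le W_k+C(1+\varrho+z)$.

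We record some consequences. Suppose that $|F|\le C(1+\varrho+z+e_k)$.

* If $F=O(\mathsf d)$ for $\mathsf d\le r_0$, then $|F|\le C(\sqrt{W_k}+W_k)$.
* If $F=O(\mathsf d^2)$ for $\mathsf d\le r_0$, then $|F|\le CW_k$.

In particular $\varrho|B(z/\varrho)-B_k|^2\le CW_k$, and
$$|p_k-P|\,|s|\le C(W_k+s^2)\qquad\text{for }s\text{ in a bounded set}.\tag{4.2}$$

Put $v=u-U$ and
$$\mathcal E(t)=\int\Big(\tfrac12\rho|v|^2+\langle W\rangle\Big)+\mathfrak e_t(\mathbb T^d).$$
By (2.4) and (4.1), its initial value satisfies $\mathcal E(0)\le C\delta^2$.

**Lemma 4.1.** Let $V=(R_1^{-1}-R_2^{-1})\nabla P$ and $a=(K_1^{-1}-K_2^{-1})D_tP$. For a.e. $t$,
$$\mathcal E(t)+c_0\mathcal D(t)\le C\delta^2+C\int_0^t\mathcal E+C\sqrt{\eta\mathcal D(t)}-I_1(t)-I_2(t),$$
where
$$I_1=\int_0^t\!\!\int(\rho_1-Y\rho)\,V\cdot v,\qquad I_2=\int_0^t\!\!\int a\,\big\langle(p-P)(\mathbf 1_{k=1}-\alpha)\big\rangle.$$

*Proof.* Differentiate $W_k(t,x;R_k,Z_k)=0$. For every derivative $\partial$ in $(t,x)$ we get
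$$\partial G_k+B_k\,\partial\Theta_k=R_k^{-1}\,\partial P.\tag{4.3}$$
Hence, at fixed $(\varrho,z)$,
$$D_tW_k=(1-\varrho/R_k)D_tP-(b-B_k\varrho)D_t\Theta_k.$$

Test (D2) with $U$ and the total mass equation with $|U|^2/2$. Since $D_tU=-\nabla P/R$,
$$\Big[\int\tfrac12\rho|U|^2-\rho u\cdot U\Big]_0^t=\int_0^t\!\!\int\Big(\frac\rho R\,v\cdot\nabla P-\rho\,v\otimes v:\nabla U-(\langle p\rangle+\mathfrak p)\operatorname{div}U+\eta\langle S\rangle:\nabla U\Big).$$
Test the equation for $\rho_k$ with $G_k$, and (D4) with $\Theta_k>0$. By (4.3),
$$-\Big[\int G_k\rho_k+\Theta_k\langle b\rangle_k\Big]_0^t\le-\int_0^t\!\!\int\Big(\frac{\rho_k}{R_k}(D_t+v\cdot\nabla)P+\langle b-B_k\varrho\rangle_k\,(D_t+v\cdot\nabla)\Theta_k\Big).$$
Add these relations, (D3), $c_0$ times the last inequality of (D4), and the identity $[\int P]_0^t=\int_0^t\int(D_tP+P\operatorname{div}U)$. The result is
$$\begin{aligned}\mathcal E(t)+c_0\mathcal D(t)\le\mathcal E(0)&-\int_0^t\!\!\int\Big(\rho\,v\otimes v:\nabla U+\sum_k\langle b-B_k\varrho\rangle_k\,v\cdot\nabla\Theta_k+\mathfrak p\operatorname{div}U\Big)\\&+\eta\int_0^t\!\!\int\langle S\rangle:\nabla U+\int_0^t\!\!\int\Big(\frac\rho R-\sum_k\frac{\rho_k}{R_k}\Big)v\cdot\nabla P\\&+\int_0^t\!\!\int\big\langle D_tW-(p-P)\operatorname{div}U\big\rangle.\end{aligned}$$

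The first integral is bounded in modulus by $C\int_0^t\mathcal E$, because $|b-B_k\varrho||v|\le\varrho|v|^2+CW_k$. The second is bounded by (3.3). The third equals $-I_1$, because $1/R=Y/R_1+(1-Y)/R_2$.

For the last integral, apply $D_t$ to the identity $\nabla_{\varrho,z}W_k(t,x;R_k,Z_k)=0$. Use (2.6) together with $\nabla^2b\,(\varrho,z)^T=0$ and $\nabla^2e_k\,(\varrho,z)^T=\nabla p_k$. This gives
$$\nabla_{\varrho,z}D_tW_k=-\frac{D_tP}{K_k}\,\nabla_{\varrho,z}p_k\qquad\text{at }(R_k,Z_k).$$
So $D_tW_k+(p_k-P)D_tP/K_k$ vanishes to second order at $(R_k,Z_k)$, and is $O(W_k)$. Finally, (2.6) gives
$$\operatorname{div}U+D_tP/K_k=a(\mathbf 1_{k=1}-\alpha).$$
The last integral is therefore $-I_2+O(\int_0^t\mathcal E)$. ∎

## 5. The mixture stays mixed

The function $\rho_1-Y\rho$ is in general of order one. We split it into a part that is weakly small and a part controlled by $\mathcal E$. Put
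$$\lambda=\frac{R}{R_1R_2},\qquad\varepsilon_*=\frac{M}{\eta^{1/2}|\log\varepsilon|}.$$

**Lemma 5.1.** We have $\rho_1-Y\rho=w+\rho y$, where for a.e. $t$,
$$|w|\le C\rho,\qquad\|w(t)\|_*\le C\varepsilon_*,\qquad\int\rho y^2(t)\le C\delta^2+C\int_0^t\mathcal E.$$

*Proof.* We use the superposition principle [AGS, Theorem 8.2.1]. It says that a nonnegative solution $n$ of the continuity equation with $\iint n|u|^2<\infty$ is the family of time marginals of a finite measure on absolutely continuous integral curves $X$ of $u$.

Apply it to $\rho_1$ and $\rho_2$, and let $\mathbb P$ be the sum of the two measures. The map $X\mapsto X_t$ sends $\mathbb P$ to $\rho(t)\,dx$, and sends $\chi^0(X_0)\mathbb P$ to $\rho_1(t)\,dx$. Define the bounded function
$$\xi=\frac{\chi^0-\alpha(0)}{\lambda(0)\,\rho^0},$$
and let $w(t)\,dx$ be the image of $\xi(X_0)\mathbb P$ under $X\mapsto X_t$. Then $|w|\le C\rho$ and $\|w(0)\|_*\le C\varepsilon$.

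*The remainder.* The measure $(\rho_1-Y\rho-w)(t)\,dx$ is the image of $[(\chi^0-\xi)(X_0)-Y(t,X_t)]\,\mathbb P$. It therefore has the form $\rho y\,dx$, and Jensen's inequality gives
$$\int\rho y^2\le2\int\rho^0|\chi^0-\xi-Y(0)|^2+2\int|Y(t,X_t)-Y(0,X_0)|^2\,d\mathbb P.$$
On $\{\chi_k^0=1\}$, direct substitution shows that
$$\chi^0-\xi-Y(0)=(\chi^0-Y(0))\,(1-R_k(0)/\rho^0).$$
So the first term is at most $C\delta^2$. Since $D_tY=0$, we have $\frac d{dt}Y(t,X_t)=(v\cdot\nabla Y)(t,X_t)$. So the second term is at most $C\int_0^t\int\rho|v|^2$.

*The weak bound.* Let $\bar\xi=\int\rho^0\xi\big/\int\rho^0$, so that $|\bar\xi|\le C\varepsilon$. The measures $\mathbb P^\pm=(\xi(X_0)-\bar\xi)^\pm\,\mathbb P$ have equal mass and are bounded by $C\mathbb P$. By Kantorovich–Rubinstein duality, their initial marginals have a coupling whose total transport distance is at most $C\varepsilon$.

Disintegrate $\mathbb P^\pm$ with respect to $X_0$ and glue along this coupling. We obtain a measure $\mathbb Q$ on pairs of curves, with marginals $\mathbb P^\pm$, such that $h_t=\operatorname{dist}(X_t,X_t')$ satisfies $\int h_0\,d\mathbb Q\le C\varepsilon$. By construction,
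$$\|w(t)\|_*\le C\varepsilon+\int h_t\,d\mathbb Q.\tag{5.1}$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For $x,x'$ outside a null set,
$$|u(x)-u(x')|\le C\operatorname{dist}(x,x')\big(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(x')\big).$$
The time marginals of $\mathbb P^\pm$ are bounded by $C\rho\,dx$, so they do not charge this null set. Using the boundedness of $\mathcal M$ on $L^q$ and (3.2), we get
$$\int\log\Big(1+\frac{h_t}\varepsilon\Big)d\mathbb Q\le C+C\int_0^t\!\!\int\rho\,\mathcal M|\nabla u|\le CM\eta^{-1/2}.$$
Hence $\mathbb Q(h_t>\sqrt\varepsilon)\le C\varepsilon_*$. Since $h_t$ is bounded, $\int h_t\,d\mathbb Q\le C\sqrt\varepsilon+C\varepsilon_*\le C\varepsilon_*$. Now apply (5.1). ∎

Next we transfer this information from masses to volumes. Choose $\beta\in C^1(\mathbb R;[0,1])$ with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[r_0,\infty)$. Put
$$f=\beta(\rho_1),\qquad\omega=\langle W\rangle+\rho y^2.$$

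**Lemma 5.2.** Almost everywhere,
$$\langle|\mathbf 1_{k=1}-f|\rangle\le C\langle W\rangle,\qquad|\chi_1-\alpha-\lambda w|+|f-\alpha-\lambda w|\le C(\sqrt\omega+\omega).$$

*Proof.* By (4.1), $W_k\ge c$ where $\varrho\le2r_0$. Thus $\rho_k=0$ implies $\chi_k\le C\langle W\rangle$. By (3.5), there are three cases.

* If $\rho_1=0$, then $f=0$ and $\langle|\mathbf 1_{k=1}-f|\rangle=\chi_1\le C\langle W\rangle$.
* If $\rho_2=0$ and $\rho_1\ge r_0$, then $f=1$ and $\langle|\mathbf 1_{k=1}-f|\rangle=\chi_2\le C\langle W\rangle$.
* If $\rho_2=0$ and $\rho_1<r_0$, then $\nu(\varrho\le2r_0)\ge\frac12$ by Markov's inequality. So $\langle W\rangle\ge c/2$.

This proves the first bound. Next, $\chi_k=\rho_k/R_k+O(\sqrt\omega+\omega)$ by (4.1). Therefore
$$\chi_1-\alpha=\alpha_2\chi_1-\alpha_1\chi_2=\frac{\alpha_2\rho_1}{R_1}-\frac{\alpha_1\rho_2}{R_2}+O(\sqrt\omega+\omega).$$
The main term equals $\lambda(\rho_1-Y\rho)=\lambda w+\lambda\rho y$. Since $\rho\le C(1+\langle W\rangle)$, we have $\rho|y|\le C\sqrt{(1+\omega)\omega}$. The bound for $f$ follows from $|f-\chi_1|\le C\langle W\rangle$. ∎

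## 6. The pressure does not follow the microstructure

Let $\zeta$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $0<\ell<\frac12$ set
$$N_\ell(h)=\frac{\zeta(|h|/\ell)\,h}{|\mathbb S^{d-1}|\,|h|^d}.$$
Then $\operatorname{div}N_\ell$ is the Dirac mass at $0$ minus $j_\ell$, where $j_\ell=\ell^{-d}j(\cdot/\ell)$ is a smooth, radial, nonnegative mollifier. Write $J_\ell g=j_\ell*g$.

**Lemma 6.1.** Suppose that $|g|\le C$ and $\partial_tg+\operatorname{div}(gu)=F$, with $\|F\|_q\le C(1+\|u\|_{W^{1,q}})$. Then for a.e. $t$,
$$\Big|\int_0^t\!\!\int\langle p-P\rangle(g-J_\ell g)\Big|\le C\int_0^t\mathcal E+C\sqrt{\eta\mathcal D(t)}+CM^{3/2}\eta^{-1/2}\ell^\theta.$$

*Proof.* We first reduce to functions that are smooth in $x$. The function $J_sg$ satisfies the same equation with right-hand side
$$J_sF+(\operatorname{div}u)J_sg+\int(u(x)-u(x-h))\cdot\nabla j_s(h)\,g(x-h)\,dh.$$
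This obeys the same $L^q$ bound, uniformly in $s$. By dominated convergence it suffices to prove the estimate for $J_sg$, which we again call $g$.

Put $\varphi=N_\ell*g$. It belongs to $W^{1,2}(0,T;C^1)$, so by density it is admissible in (D2). We have $\operatorname{div}\varphi=g-J_\ell g$ and $\|\varphi\|_\infty\le C\ell$. Since $\varphi$ is a gradient, the Calderón–Zygmund inequality gives $\|\nabla\varphi\|_{q'}\le C$. From (D2),
$$\begin{aligned}\int_0^t\!\!\int\langle p-P\rangle\operatorname{div}\varphi={}&\Big[\int\rho u\cdot\varphi\Big]_0^t+\int_0^t\!\!\int\nabla P\cdot\varphi-\int_0^t\!\!\int\mathfrak p\operatorname{div}\varphi\\&+\eta\int_0^t\!\!\int\langle S\rangle:\nabla\varphi-\int_0^t\!\!\int\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi).\end{aligned}$$
The first two terms are $O(\ell)$. The third is $O(\int_0^t\mathcal E)$, since $\operatorname{div}\varphi$ is bounded. The fourth is bounded by (3.3).

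For the last term we use the identity
$$(\partial_t\varphi+u\cdot\nabla\varphi)(x)=N_\ell*F(x)+\int\big[(u(x)-u(x-h))\cdot\nabla\big]N_\ell(h)\,g(x-h)\,dh.$$
The integral is the commutator $u\cdot\nabla(N_\ell*g)-N_\ell*\operatorname{div}(gu)$. For smooth $u$ this follows by integration by parts. There is no contribution from $h=0$, because the difference of velocities vanishes there. The bound below extends the formula to $u\in W^{1,q}$.

Young's convolution inequality gives $\|N_\ell*F\|_r\le C\ell^\theta\|F\|_q$. The Gagliardo–Nirenberg inequality gives
$$\|u-u(\cdot-h)\|_r\le C\|u-u(\cdot-h)\|_q^\theta\,\|\nabla u\|_q^{1-\theta}\le C|h|^\theta\|\nabla u\|_q.$$
Since $|\nabla N_\ell(h)|\le C|h|^{-d}\mathbf 1_{|h|\le\ell}$, Minkowski's inequality yields
$$\|\partial_t\varphi+u\cdot\nabla\varphi\|_r\le C\ell^\theta(1+\|u\|_{W^{1,q}}).$$
Pair this with $\rho u\in L^\infty L^{r'}$ and use (3.2). ∎

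## 7. Proof of Theorem 1 and Corollary 3

Lemma 5.1 gives
$$\int\omega(t)\le\mathcal E(t)+C\delta^2+C\int_0^t\mathcal E.\tag{7.1}$$

**The slip term.** The contribution of $\rho y$ to $I_1$ is at most $C\iint(\rho y^2+\rho|v|^2)$. For the contribution of $w$, put $\psi=V\cdot v$. Then
$$\Big|\int w\psi\Big|\le\|w\|_{q'}\|\psi-J_\ell\psi\|_q+\|w\|_*\|J_\ell\psi\|_{W^{1,\infty}}\le C(M\ell+\ell^{-d}\varepsilon_*)\|\psi\|_{W^{1,q}}.$$
By (3.2) and (7.1),
$$|I_1|\le C\delta^2+C\int_0^t\mathcal E+CM\eta^{-1/2}(M\ell+\ell^{-d}\varepsilon_*).\tag{7.2}$$

**The pressure term.** Let $g=a(f-\alpha)$. By (4.2) and the first bound of Lemma 5.2,
$$I_2=\int_0^t\!\!\int\langle p-P\rangle(g-J_\ell g)+\int_0^t\!\!\int\langle p-P\rangle J_\ell g+O\Big(\int_0^t\mathcal E\Big).$$
The function $\beta(n)-n\beta'(n)$ is bounded, and $a,\alpha\in C^1$. So (3.4) gives
$$|\partial_tg+\operatorname{div}(gu)|\le C(1+|u|+|\nabla u|),$$
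and Lemma 6.1 applies to the first integral.

For the second integral, Lemma 5.2 and Jensen's inequality give
$$|J_\ell g|\le|J_\ell(a\lambda w)|+C\big(\sqrt{J_\ell\omega}+J_\ell\omega\big).$$
Since also $|J_\ell g|\le C$, it follows that $|J_\ell g|^2\le C|J_\ell(a\lambda w)|+CJ_\ell\omega$. By duality, $\|J_\ell(a\lambda w)\|_1\le C\ell^{-1}\|w\|_*$. Hence, by (4.2),
$$\Big|\int\langle p-P\rangle J_\ell g\Big|\le C\int\big(\langle W\rangle+|J_\ell g|^2\big)\le C\int\omega+C\ell^{-1}\varepsilon_*.$$
Altogether,
$$|I_2|\le C\delta^2+C\int_0^t\mathcal E+C\sqrt{\eta\mathcal D(t)}+CM^{3/2}\eta^{-1/2}\ell^\theta+C\ell^{-1}\varepsilon_*.\tag{7.3}$$

**Conclusion.** Insert (7.2) and (7.3) in Lemma 4.1, and use $C\sqrt{\eta\mathcal D}\le c_0\mathcal D+C'\eta$. We obtain
$$\mathcal E(t)\le C\int_0^t\mathcal E+C\Big(\delta^2+\eta+\frac{M^2}\eta\Big(\ell^\theta+\frac{\ell^{-d}}{|\log\varepsilon|}\Big)\Big).$$
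Choose $\ell=\frac18|\log\varepsilon|^{-1/(d+\theta)}$. Gronwall's lemma gives $\mathcal E\le C\Delta$, and (2.7) follows from (4.1).

Estimate (2.8) follows from the mass and energy bounds if $\Delta>1$. If $\Delta\le1$, write $\hat\Phi_k=\Phi_k(R_k,Z_k)$. By (4.1) and Lemma 5.2,
$$\langle\Phi\rangle-\sum_k\alpha_k\hat\Phi_k=(\hat\Phi_1-\hat\Phi_2)\lambda w+O(\sqrt\omega+\omega).$$
Now use $\int\omega\le C\Delta$ and $\|w\|_*\le C\varepsilon_*$. This proves Theorem 1. ∎

**Proof of Corollary 3.** Part (a) combines Theorems 1 and 2.

For (b), integrate (2.8) in time with smooth $\psi(t,x)$ and pass to the limit. Only the term $C\sqrt\eta\int\|\psi(t)\|_\infty\,dt$ remains on the right. For the momentum, write $\rho u-RU=\rho v+(\rho-R)U$ and use (2.7).

For (c), take indicators $\chi^0$ converging weakly-$*$ to $\alpha(0)$, and choose the other data so that $\delta=0$. The theorems of [BBGL, Section 3] give global solutions of (2.3) with $\partial_xu\in L^2L^\infty$. At fixed $\eta$, their densities and temperatures lie between positive constants independent of $\varepsilon$, and their phase averages converge to a solution of the six-equation system. So (b) applies with $\Gamma=2\gamma$. ∎

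**Remark.** The logarithm enters only through Lemma 5.1. If $\int_0^T\|\nabla u\|_\infty\le\frac12|\log\varepsilon|$, then (5.1) gives $\|w\|_*\le C\sqrt\varepsilon$. The same proof then replaces $|\log\varepsilon|^{-\kappa}$ by $\varepsilon^{\kappa/2}$ in $\Delta$, so a polynomial separation of scales suffices for such flows.

## 8. Proof of Theorem 2

The bound $M\le C$ follows from (2.9) and (D3). In the rest of this section $\eta$ is fixed.

**Approximation.** Let $\mathcal V_n$ be the space of vector-valued trigonometric polynomials of degree at most $n$. The unknowns are $u\in\mathcal V_n$, a map $X\in\mathrm{id}+C(\mathbb T^d;\mathbb R^d)$, and functions $\tilde\rho,\tilde z\in L^\infty(\mathbb T^d)$ with positive infimum. Let $k=k(x)$ be the initial phase at $x$. We solve
$$\partial_tX=u\circ X,\qquad\partial_t\tilde\rho=-\tilde\rho\,(\operatorname{div}u)\circ X,\qquad\partial_t\tilde z=-\tilde z\,(\operatorname{div}u)\circ X+\eta Q_k(\tilde\rho,\tilde z,Du\circ X),$$
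$$\int\rho^0\,[(\partial_tu+u\cdot\nabla u)\cdot\varphi]\circ X=\int\frac{\rho^0}{\tilde\rho}\big[p_k(\tilde\rho,\tilde z)I-\eta S_k(Du\circ X)\big]:(\nabla\varphi)\circ X\qquad(\varphi\in\mathcal V_n).$$
Initially $(X,\tilde\rho,\tilde z)=(\mathrm{id},\rho^0,z^0)$, and $u$ is the $L^2$ projection of $u^0$.

The map $X$ is homotopic to the identity, hence onto. So the form $\int\rho^0|\varphi\circ X|^2$ is positive definite on $\mathcal V_n$. The system is thus a locally Lipschitz differential equation on an open subset of a Banach space, and has a local solution.

Along this solution, $X$ is the flow of $u$ and has Jacobian $\rho^0/\tilde\rho$. The fields $(\chi,\rho,z)=(\chi^0,\tilde\rho,\tilde z)\circ X^{-1}$ solve the three scalar equations of (2.3) exactly, and the momentum equation against $\mathcal V_n$. So (D1) and (D4) hold with equality. Taking $\varphi=u$ shows that the energy is conserved. Hence (3.1) and (3.2) hold uniformly in $n$.

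On $\mathcal V_n$ all norms are equivalent, so $\int\|u\|_{C^1}^2\,dt$ is finite on any bounded interval of existence. Then $\tilde\rho$ stays between positive constants and $\tilde z$ stays bounded below. The function $\tilde e=e_k(\tilde\rho,\tilde z)$ satisfies
$$\partial_t\tilde e\le C(1+\tilde e)\|u\|_{C^1}+C\|u\|_{C^1}^2,$$
so $\tilde z$ stays bounded above by (2.1). The energy now bounds $u$ in $\mathcal V_n$, and the solution is global.

**Passage to the limit.** Denote the approximate fields by a superscript $n$. Along a subsequence, $u^n\rightharpoonup u$ in $L^2W^{1,q}$, and $(k^n,\rho^n,z^n,Du^n)$ generates a Young measure $\nu$. The last three components are bounded in Lebesgue spaces with exponents above one. So continuous functions of these variables with at most linear growth converge weakly in $L^1$ to their $\nu$-averages.

The sequences $e^n$ and $p^n$ are bounded in $L^\infty L^1$. Write their weak-$*$ limits as $\langle e\rangle+\mathfrak e$ and $\langle p\rangle+\mathfrak p$. For a nonnegative lower semicontinuous integrand, the limit dominates the $\nu$-average. Applied to $e$ and to $C_e(1+e)\pm p$, this gives $\mathfrak e\ge0$ and $|\mathfrak p|\le C_e\mathfrak e$. Applied to the entropy productions, it gives the right-hand sides in (D4).

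It remains to treat the convective terms. Let $\phi^n$ be any of $\chi_k^n$, $\chi_k^n\rho^nB(z^n/\rho^n)$ or $\rho^nu^n$; the choice $B=1$ gives the partial densities. Then $\phi^n$ is bounded in $L^\infty L^{r'}$. By its equation, each fixed Fourier coefficient of $\phi^n$ is bounded in $W^{1,1}(0,T)$ for large $n$. For the entropies this uses that the production is nonnegative, with integral at most $2\|B\|_\infty\int\rho^0$.

Since $\theta>0$, the embedding $L^{r'}\subset(W^{1,q})'$ is compact. Hence $\phi^n$ is relatively compact in $L^2(0,T;(W^{1,q})')$, and $\phi^nu^n\to\phi u$ in distributions, where $\phi$ is the weak limit of $\phi^n$.

In particular $\rho^nu^n\to\rho u$, and then $\rho^nu^n\otimes u^n\to\rho u\otimes u$, whose trace gives the kinetic energy. All of (D1)–(D4) pass to the limit. ∎

## 9. Shocks

The limit in Theorem 1 does not depend on $S_1,S_2$. We now show that this independence fails for shocks of the averaged system. Kinetic relations of this kind are known for other nonconservative systems [BCL].

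For ideal gases with viscosities $\eta\mu_k$, the six-equation system of [BBGL] can be written
$$\begin{gathered}\partial_t\alpha_k+\partial_x(\alpha_ku)=\alpha_k\frac{p_k-\Pi}{\eta\mu_k},\qquad\partial_t(\alpha_kR_k)+\partial_x(\alpha_kR_ku)=0,\\ \frac{\partial_t(\alpha_kp_k)+\partial_x(\alpha_kp_ku)}{\gamma_k-1}=-\alpha_k\Pi\,\frac{p_k-\Pi}{\eta\mu_k},\qquad\partial_t(Ru)+\partial_x(Ru^2+\Pi)=0.\end{gathered}\tag{9.1}$$
Here $-\Pi$ is the total stress, determined by $\alpha_1+\alpha_2=1$.

A *profile* is a nonconstant smooth steady solution on $\mathbb R$, with mass flux $j=Ru>0$, that tends to states with positive densities and pressures as $x\to\pm\infty$. Put $\tau_k=1/R_k$ and $s_k=\log(p_k\tau_k^{\gamma_k})$.

Fix an upstream state at $x=-\infty$, with mass fractions $Y_k\in(0,1)$, specific volumes $\tau_k^0$ and common pressure $P_0$. Define the sonic flux $j_0$ by
$$j_0^{-2}=\sum_k\frac{Y_k\tau_k^0}{\gamma_kP_0}.$$

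**Theorem 4.** For every $j>j_0$ there is exactly one profile with this upstream state, up to translation. Along it $R_k$, $p_k$ and $s_k$ increase strictly. It is a function of $x/\eta$, so as $\eta\to0$ it converges to a shock between two states with $p_1=p_2$. The entropy jumps satisfy
$$\lim_{j\downarrow j_0}\frac{[s_1]}{[s_2]}=\frac{\mu_1}{\mu_2}\cdot\frac{(\gamma_1-1)\gamma_2^2}{(\gamma_2-1)\gamma_1^2}.$$
In particular, the downstream state depends on $\mu_1/\mu_2$, even for arbitrarily weak shocks.

*Proof.* Along a profile the $Y_k$ are constant and $u=j\tau$, where $\tau=\sum Y_k\tau_k$. Let a prime denote $\eta u\,d/dx$. Then (9.1) becomes
$$\tau_k'=\tau_ka_k,\qquad p_k'=-L_ka_k,\tag{9.2}$$
where
$$a_k=\frac{p_k-\Pi}{\mu_k},\qquad L_k=p_k+(\gamma_k-1)\Pi,\qquad\Pi=P_0+j^2(\tau^0-\tau).$$
Differentiating gives
$$s_k'=\frac{(\gamma_k-1)\mu_ka_k^2}{p_k},\qquad a'=\mathsf Ma,\qquad\mathsf M_{ki}=\frac{j^2Y_i\tau_i-L_k\mathbf 1_{k=i}}{\mu_k}.\tag{9.3}$$
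The off-diagonal entries of $\mathsf M$ are positive. So the sets $\{a_1,a_2<0\}$ and $\{a_1,a_2>0\}$ are forward invariant.

*The orbits leaving the upstream state.* At that state,
$$\det\mathsf M=\frac{L_1L_2}{\mu_1\mu_2}\Big(1-\frac{j^2}{j_0^2}\Big)<0.$$
So $\mathsf M$ has one negative and one positive eigenvalue. By Perron–Frobenius, the latter has a positive eigenvector.

The vector field in (9.2) is linear in $a$. Its linearization has these two eigenvalues, together with two zero eigenvalues along the surface of equilibria $\{a=0\}$. This surface is therefore normally hyperbolic. The only nonconstant orbits tending to the upstream state at $-\infty$ are the two branches of its one-dimensional unstable manifold. On one branch $a_1,a_2<0$, and on the other $a_1,a_2>0$.

*Existence.* On the negative branch, $\tau_k$ decreases while $\Pi$ and $p_k$ increase, and $p_k<\Pi<P_0+j^2\tau^0$. Since $s_k$ increases, $\tau_k$ is bounded away from zero. The orbit is thus global, monotone and bounded, and it converges to an equilibrium.

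*Uniqueness.* Let
$$\mathcal T(\Pi)=\sum_kY_k\tau_k^0(P_0/\Pi)^{1/\gamma_k}.$$
This function is strictly convex, with slope $-j_0^{-2}$ at $P_0$. Because both entropies increase, any downstream pressure $\Pi^+$ satisfies
$$\tau^0-\frac{\Pi^+-P_0}{j^2}\ge\mathcal T(\Pi^+).\tag{9.4}$$
For $j>j_0$, this excludes $\Pi^+<P_0$. So the positive branch is not a profile.

*Weak shocks.* By (9.4) and strict convexity, $\Pi^+\to P_0$ as $j\downarrow j_0$. By monotonicity the whole orbit tends uniformly to the upstream state. So $\mathsf M$ tends uniformly to its sonic value, whose kernel is spanned by $(1/\gamma_1,1/\gamma_2)$.

The ratio $\phi=a_1/a_2>0$ solves
$$\phi'=\mathsf M_{12}+(\mathsf M_{11}-\mathsf M_{22})\phi-\mathsf M_{21}\phi^2.$$
At the sonic value, the right-hand side is positive on $(0,\gamma_2/\gamma_1)$ and negative beyond. Any fixed small interval around $\gamma_2/\gamma_1$ is therefore forward invariant when $j$ is close to $j_0$. Its interior also contains $\phi(-\infty)$, which is the positive root for the upstream matrix.

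Thus $\phi\to\gamma_2/\gamma_1$ uniformly along the profile. Integrating the first identity of (9.3) gives the stated limit. ∎
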